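# Regge gravity from the full spinfoam sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lorentzian EPRL amplitude with coherent boundary states on a class of triangulated 4-balls with internal sides, summing over all spins and integrating over all group variables. For weakly curved boundary data we prove that one complex critical point dominates the whole sum. Degenerate geometries, reversed orientations and nonclassical internal areas are exponentially suppressed. The exponent is $i/\hbar$ times the Regge Hamilton function, up to a correction of first order in the Barbero–Immirzi parameter $\gamma$, and the mean internal areas are those of the Regge solution to the same order. The allowed range of curvature does not depend on $\gamma$ or $\hbar$. Regge dynamics is therefore recovered even when the classical limit is taken before the flipped limit $\gamma\to0$. The only regulator is a damping of the spins at a scale that may be exponentially larger than the boundary spins.

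## I. Introduction

Spinfoam models express the dynamics of loop quantum gravity as a sum over histories on a triangulation. In the Lorentzian EPRL model [1] a history consists of spins on the triangles and Lorentz holonomies on the dual complex. The Barbero–Immirzi parameter $\gamma$, which is absent from the classical vacuum equations, converts a spin $j$ into an area $a=\gamma\hbar j$.

A correct classical limit should take the form
$$W\sim e^{iS_H/\hbar},\tag{1}$$
where $S_H$ is the Hamilton function of Regge calculus [2], the action of the solution with the given boundary lengths. At fixed large spins the Regge action does appear, for one 4-simplex [3] and for many [4,5]. The difficulty is the sum over internal spins, whose real stationary points are flat, apart from accidental values of the curvature [6].

Magliaro and Perini [7] argued that (1) holds when the areas are large and $\gamma$ is small. They assume that the internal areas stay of the order of the boundary areas, replace the spin sum by an integral, and set aside degenerate geometries and bubbles. Their answer is a sum over the orientations of the 4-simplices. They must also send $\gamma$ to zero first. Han [8] showed that their expansion requires $\gamma^2j\ll1$ (see also [9]).

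Han, Huang, Liu and Qu [10] found curved geometries among the complex critical points, with numerical evidence that these follow the Regge equations at small $\gamma$. The closest analytic work is by Han [11], who derives the quadratic Regge action with a correction of order $\gamma$. That derivation concerns a neighbourhood of one flat critical point. It assumes that the Hessians are invertible and leaves open the contributions of other critical points and of infinity. These omissions matter: a complex critical point gives an exponentially small term, and the degenerate sector has long been suspected to dominate [4]. A different route [12] obtains Regge calculus by adding a constraint to the model.

Here we control the entire sum. For the triangulations described in Section III we prove that
$$W\sim e^{\frac i\hbar\left(S_H+O(\gamma)\right)},$$
with a single exponential and uniform error bounds (Theorem 2). The hypotheses concern only the classical geometry, and we verify them in examples with curved solutions.

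Section II gives a global Gaussian bound on the amplitude, and Section III introduces the boundary states. Section IV shows that the bound confines the sum to a neighbourhood of one geometry. Sections V and VI take the classical and flipped limits, and Section VII gives the examples.

We set $8\pi G=1$, keep $\hbar\le1$ explicit, and write $\lambda=1/(\gamma\hbar)$ for the scale of the spins. The positive constants $c,C,K$, and those implied by $O(\cdot)$, may change from line to line. They never depend on $\gamma$, $\hbar$ or the regulator.

## II. The spinfoam amplitude

Let $\Delta$ be a triangulated 4-ball with 4-simplices $v$, tetrahedra $t$, triangles $f$ and sides $b$. It has $N_v$ simplices, $N_t$ internal tetrahedra, $N_f$ internal triangles and $m$ internal sides. Orient the face dual to each triangle. The wedge $vf$ then runs from a tetrahedron $t$ of $v$ to another one, $t'$, and carries the holonomy $g_{vf}=g_{vt'}^{-1}g_{vt}$, with $g_{vt}\in SL(2,\mathbb C)$. We set $\epsilon_{vtf}=1=-\epsilon_{vt'f}$.

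The wedge operator is $D^j(g)=Y^\dagger gY$, where $Y$ embeds spin $j$ as the lowest $SU(2)$ component of the unitary representation $(j,\gamma j)$. The realization by homogeneous functions [3] gives, for $\zeta,\zeta'\in\mathbb C^2$,
$$\langle\zeta'^{\otimes2j},D^j(g)\zeta^{\otimes2j}\rangle=(2j+1)\int\frac{du}{|g^\dagger u|^2}\,w^{2j},\qquad w=|g^\dagger u|^{i\gamma-1}\langle\zeta',u\rangle\langle u,g\zeta\rangle.\tag{2}$$
Here $u$ is a unit spinor and $du$ is the normalized invariant measure on $\mathbb{CP}^1$. The weight $|g^\dagger u|^{-2}$ integrates to $\Xi(g)=r/\sinh r$, where $r$ is the rapidity of $g$. At each vertex one of the five group variables is held fixed. We use the theorem of Baez and Barrett [13] that, with this convention,
$$\int\prod_tdg_{vt}\prod_{f\subset v}\Xi(g_{vf})<\infty.\tag{3}$$

We collect all spins in the Fock space of $\mathbb C^2$, put $D=\bigoplus_jD^j$, and use the spinor coherent states [14]
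$$|\zeta\rangle=e^{-\lambda|\zeta|^2/2}\sum_j\frac{(\sqrt\lambda\,\zeta)^{\otimes2j}}{\sqrt{(2j)!}},\qquad\int\frac{\lambda^2d^4\zeta}{\pi^2}|\zeta\rangle\langle\zeta|=1.$$
The state $|\zeta\rangle$ is peaked on the area $|\zeta|^2/2$ and on the unit normal $n$ defined by $X=\langle\zeta,\vec\sigma\zeta\rangle=|\zeta|^2n$. The amplitude is
$$W=e^{i\Gamma/\hbar}\int dg\prod_{f\ \mathrm{internal}}\mathrm{tr}\Big[(2\hat j+1)e^{-\hat j/\Lambda}\prod_{v\supset f}D(g_{vf})\Big]\prod_{f\ \mathrm{boundary}}\langle\zeta_f^{\rm out}|\prod_{v\supset f}D(g_{vf})|\zeta_f^{\rm in}\rangle,\tag{4}$$
with products ordered along the faces. The boundary spinors and the overall phase $\Gamma$ are specified in Section III.

Internal sides are bubbles of the foam, so the internal spins are unbounded. We damp them at a scale $\Lambda$, and allow any $\Lambda\ge\lambda^2$. We write $W[P]$ for (4) with a fixed polynomial $P$ in the internal areas $\gamma\hbar j_f$ inserted. It suffices to treat monomials, and the constants may depend on $P$.

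The spin sum on a wedge can now be done exactly:
$$\langle\zeta'|D(g)|\zeta\rangle=\int\frac{du}{|g^\dagger u|^2}(1+\lambda w)e^{\lambda\phi},\qquad\phi=w-\tfrac12\left(|\zeta|^2+|\zeta'|^2\right).\tag{5}$$
A related resummation is used in [11]. We attach the face weight, and the factor $(\gamma\hbar j_f)^p$ of $P$, to one wedge of each internal face. On that wedge $w$ is multiplied by $e^{-1/(2\Lambda)}$, and $1+\lambda w$ becomes another polynomial. For bounded $w$ the net effect is a factor $\lambda[w(w/2)^p+O(1/\lambda)]$.

Inserting one spinor $\zeta_{tf}$ for each triangle of each internal tetrahedron gives
$$W=e^{i\Gamma/\hbar}\int\prod\frac{\lambda^2d^4\zeta_{tf}}{\pi^2}\prod_vA_v(\zeta),\tag{6}$$
where $A_v$ is the group integral of the ten kernels at $v$. All these rearrangements converge absolutely, by (3), the damping and $|w|\le|\zeta||\zeta'|$. The gauge group consists of $SL(2,\mathbb C)$ at each simplex, $SU(2)$ at each internal tetrahedron, and a common phase for the spinors along each internal face.

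**The wedge bound.** Put $u'=g^\dagger u/|g^\dagger u|$ and decompose orthogonally $\zeta=\alpha u'+\zeta_\perp$, $\zeta'=\alpha'u+\zeta'_\perp$. Then
$$-2\,\mathrm{Re}\,\phi=|\zeta_\perp|^2+|\zeta'_\perp|^2+\big|\alpha'-|g^\dagger u|^{i\gamma}\alpha\big|^2.\tag{7}$$

The antilinear map $J(z_0,z_1)=(-\bar z_1,\bar z_0)$ commutes with $D(g)$. Since it commutes with $SU(2)$, it is enough to check this for a boost along $z$. There $D^j$ is diagonal, and its entries for opposite magnetic numbers are complex conjugates, because a rotation by $\pi$ turns the boost into its inverse. So the modulus of (5) is unchanged when $J$ is applied to both spinors.

Define the wedge defect
$$E(g;\zeta',\zeta)=\min_u\big[-2\,\mathrm{Re}\,\phi(\zeta',\zeta)\big]+\min_u\big[-2\,\mathrm{Re}\,\phi(J\zeta',J\zeta)\big].$$
The geometric mean of the two resulting estimates of (5) is
$$|\langle\zeta'|D(g)|\zeta\rangle|\le(1+\lambda|\zeta||\zeta'|)\,\Xi(g)\,e^{-\lambda E/4}.\tag{8}$$
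On a weighted wedge the same holds with another polynomial, with $E/8$ in place of $E/4$, and with an extra factor $e^{-c\lambda|\zeta|^2/\Lambda}$.

**The closure bound.** Let $\Omega_v$ be a set of group variables at $v$ that is invariant under the $SL(2,\mathbb C)$ gauge action and under right multiplication by $SU(2)^5$. Let $A_v^\Omega$ be the vertex integral restricted to it. For a tetrahedron $t$ of $v$ put
$$I_t=\sum_{f\subset t}|\zeta_{tf}|^2,\qquad Z_t=\sum_{f\subset t}\epsilon_{vtf}X_{tf},\qquad\mathcal C_t=\frac{|Z_t|^2}{I_t}.\tag{9}$$

The function $e^{\lambda I_t/2}A_v^\Omega$ is holomorphic in the ket spinors of $t$, antiholomorphic in its bra spinors, and $SU(2)$ invariant. It is therefore invariant under $h\in SL(2,\mathbb C)$, acting as $h$ on kets and as $(h^\dagger)^{-1}$ on bras (compare [14]).

Take $h=\exp(-Z_t\cdot\vec\sigma/4I_t)$ and put $\tau=|Z_t|/2I_t\le\frac12$. This changes $I_t$ by
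$$I_t(\cosh\tau-1)-|Z_t|\sinh\tau\le-\mathcal C_t/4.$$
By (3) and (8), $A_v^\Omega$ is polynomially bounded at the transformed spinors. At the original spinors it is thus bounded by a polynomial times $e^{-\lambda\mathcal C_t/8}$.

Taking the geometric mean of these five estimates and of the one given directly by (3) and (8), we obtain
$$\prod_v|A_v^\Omega(\zeta)|\le C\lambda^K(1+|\zeta|)^Ke^{-c\lambda\left(\mathcal E+\Lambda^{-1}\sum'|\zeta_{tf}|^2\right)},\qquad\mathcal E=\sum_v\inf_{\Omega_v}\sum_{f\subset v}E_{vf}+\sum_t\mathcal C_t.\tag{10}$$
The primed sum runs over the weighted wedges.

Since $E\ge(|\zeta|-|\zeta'|)^2$, all the spinors together satisfy $|\zeta|^2\le C(1+\mathcal E+\sum'|\zeta_{tf}|^2)$. Half of the exponent in (10) therefore makes the $\zeta$ integral converge, at the cost of a power of $\Lambda$. Consequently *a region in which $\mathcal E\ge\mathcal E_0$ contributes at most $C\Lambda^Ke^{-c\lambda\mathcal E_0}$ to $W$.*

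## III. Boundary states

**The triangulation.** We call $\Delta$ *peelable* if its simplices can be ordered as $v_1,v_2,\dots$ so that:

- every $B_k=v_k\cup v_{k+1}\cup\cdots$ is a combinatorial ball;
- every $v_k$ has a side $b_k$ that lies in at most one other simplex of $B_k$.

At step $k$ we call the tetrahedra of $\partial B_k$ *known*. If $v_k$ has at least three known tetrahedra, we choose $b_k$ common to three of them. Otherwise the step is *double*. In that case $b_k$ lies in exactly two simplices $v_k,v_k'$ of $B_k$. They share a tetrahedron $t_k\supset b_k$, and each has two known tetrahedra through $b_k$.

Links in a ball are spheres or balls. This has three consequences.

(a) A triangle shared by two known tetrahedra of a simplex of $B_k$ lies in no other simplex of $B_k$.

(b) A triangle of $v_k$ that lies in no known tetrahedron of $v_k$ is internal and lies in no earlier simplex. Otherwise its link in $B_k$ would be a path, which the removal of $v_k$ would disconnect.

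(c) In a double step, the side of $t_k$ opposite to $b_k$ is internal and lies in no earlier simplex. Otherwise its link would be a disc, which the removal of $v_k$ would turn into a complex of Euler characteristic zero. All other sides, in any step, lie in known tetrahedra. So the double steps correspond one-to-one to the internal sides.

**The reference geometry.** Place the vertices of $\Delta$ in Minkowski space so that all simplices are nondegenerate, all tetrahedra are spacelike, and adjacent simplices lie on opposite sides of their common tetrahedron. A superscript $0$ refers to this flat geometry.

An orientation of spacetime, together with that of the dual faces, orients each triangle. Mark one oriented side of each triangle. Choose $g_t^0\in SL(2,\mathbb C)$ carrying the slice $\mathbb R^3$ to the hyperplane of $t$. Choose $G_f\in SL(2,\mathbb C)$ carrying the oriented $xy$ plane and its $x$ axis to the plane of $f$ and its marked side. Then
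$$G_f=g_t^0R_{tf}e^{\beta_{tf}\sigma_3/2},\qquad R_{tf}\in SU(2),\quad\beta_{tf}\in\mathbb R.$$
The rotation $R_{tf}$ takes $\hat z$ to the normal $n^0_{tf}$ and $\hat x$ to the marked side. With $g^0_{vt}=g^0_t$ we have
$$g_{vf}=R_{t'f}\,e^{\Theta_{vf}\sigma_3/2}R_{tf}^{-1},\qquad\sum_{f\subset t}\epsilon_{vtf}a_fn_{tf}=0,\tag{11}$$
where $\Theta^0_{vf}=\beta_{t'f}-\beta_{tf}\ne0$. We choose the orientation of spacetime for which $\Theta_{vf}$ is the usual dihedral angle, positive on thin wedges and negative on thick ones.

Let $\ell$ and $L$ denote the internal and boundary lengths. For $(\ell,L)$ near $(\ell^0,L^0)$, realize each tetrahedron and each simplex separately. This gives analytic families $R_{tf}$ and $g_{vt}$ that still satisfy (11), although the geometry may now be curved. The Regge action and equations are [2]
$$S_R=\sum_fa_f\Theta_f,\qquad\Theta_f=\sum_{v\supset f}\Theta_{vf},\qquad\frac{\partial S_R}{\partial\ell}=\sum_f\frac{\partial a_f}{\partial\ell}\Theta_f=0.\tag{12}$$
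The reference geometry is a solution, since $\Theta_f^0=0$ on internal triangles.

We impose two open conditions on it. Suppose two known tetrahedra of $v$ contain $b$, share the triangle $f$, and have three-dimensional dihedral angles $\alpha_1,\alpha_2$ at $b$. Put
$$\kappa(v,b)=\sin\alpha_1\sin\alpha_2\,(\cosh\Theta^0_{vf}-1)>0.\tag{13}$$

**(A)** In every double step, $\kappa(v_k,b_k)\neq\kappa(v_k',b_k)$.

**(B)** The Hessian $\partial_\ell^2S_R$ is invertible.

By (B), for $L$ near $L^0$ the Regge equations have a unique solution $\ell_*(L)$ near $\ell^0$. The Hamilton function is $S_H(L)=S_R(\ell_*(L),L)$.

**The states.** The reference spinors are
$$\zeta^0_{tf}=\sqrt{2a_f}\;e^{i\gamma\beta_{tf}/2}R_{tf}\binom10,\tag{14}$$
with $a_f$ and $R_{tf}$ evaluated on the reference geometry.

The boundary data are lengths $L$ and one angle $\theta_f$ per boundary triangle, with reference value $\theta_f^0=\Theta_f^0$. The boundary spinors are given by (14) with $a_f(L)$ and $R_{tf}(L)$, the numbers $\beta_{tf}$ being kept fixed. In addition $\zeta_f^{\rm out}$ is multiplied by $e^{i\gamma(\theta_f-\theta_f^0)/2}$.

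We put $\Gamma=\sum a_f(L)\theta_f$, summed over the boundary. The component of spin $j_f$ then enters (4) with the customary phase $e^{-i\theta_f(\gamma\hbar j_f-a_f)/\hbar}$. The distance from the reference data is
$$\rho=|L-L^0|+|\theta-\theta^0|.$$
The angles $\theta$ need not be those of the solution $\ell_*(L)$.

## IV. Geometrical interpretation

We now determine the configurations with small defects. The exact versions of (15) and (17) below are the wedge holonomy and the cosine law of [15]. We need them with errors that are uniform over the noncompact group.

**The wedge equation.** Write $\hat\zeta=\zeta/|\zeta|$, and let $[\zeta]\in SU(2)$ have columns $\hat\zeta,J\hat\zeta$. Suppose that $E(g;\zeta',\zeta)\le\eta^2|\zeta|^2$ with $\eta$ small. Then $|\zeta'|=|\zeta|(1+O(\eta))$, and for some real $s$
$$g=U'[\zeta']\,e^{(1-i\gamma)s\sigma_3/2}[\zeta]^{-1}U^{-1},\qquad U,U'=1+O(\eta)\in SL(2,\mathbb C).\tag{15}$$

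To prove this, apply (7) to $J\zeta,J\zeta'$ at the minimizing $u$, and put $|g^\dagger u|=e^{-s/2}$. For a suitable phase of $u$ we get $u'=J\hat\zeta+O(\eta)$ and $u=e^{i\gamma s/2}J\hat\zeta'+O(\eta)$. Since $Jg^\dagger=g^{-1}J$, we have $gJu'=e^{s/2}Ju$, that is,
$$g\big(\hat\zeta+O(\eta)\big)=e^{(1-i\gamma)s/2}\big(\hat\zeta'+O(\eta)\big).$$
The other term of $E$ shows in the same way that $g$ maps $J\hat\zeta+O(\eta)$ to a multiple of $J\hat\zeta'+O(\eta)$. Because $\det g=1$, the multiple is $e^{-(1-i\gamma)s/2}(1+O(\eta))$. These vectors define $U$ and $U'$, after a common rescaling.

**The cosine law.** Suppose the spinors of a tetrahedron $t$ are close to (14). Define $R_{tf}$ from their normals. It takes $\hat z$ to $n_{tf}$, and $\hat x$ to the direction orthogonal to the two normals that meet at the marked side of $f$. Signs are fixed by closeness to the reference. Define small phases $\chi_{tf}$ by
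$$[\zeta_{tf}]=R_{tf}\,e^{i(\gamma\beta_{tf}+\chi_{tf})\sigma_3/2}.$$

Inside one simplex we drop the index $v$, and write $\zeta_{tt'}$ for the spinor of $t$ on the triangle shared with $t'$. Let the tetrahedra $1,2$ be close to the reference, with their wedge running from $2$ to $1$ and having reference angle $\Theta^0$. Then (15) reads $g_1^{-1}g_2=U'R_{12}e^{\omega\sigma_3/2}R_{21}^{-1}U^{-1}$, where
$$\omega=s+i\big[\gamma(\Theta^0-s)+\chi_{12}-\chi_{21}\big].\tag{16}$$

Let $t$ be any third tetrahedron. In the vector representation on $\mathbb C^3$, (15) says that $g$ maps $Un$ exactly to $U'n'$. By invariance of the scalar product, $n_{t1}\cdot n_{t2}$ is thus, up to $O(\eta)$, the product of $n_{1t}+O(\eta)$ with $g_1^{-1}g_2(n_{2t}+O(\eta))$. This holds however large $g_t$ is. Hence
$$n_{t1}\cdot n_{t2}=\cos\alpha_1\cos\alpha_2+\sin\alpha_1\sin\alpha_2\cosh(\omega+i\psi)+O(\eta e^{|s|}).\tag{17}$$
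Here $\alpha_1$ and $\alpha_2$ are the polar angles of $n_{1t}$ and $n_{2t}$ in the frames $R_{12}$ and $R_{21}$, and $\psi$ is the difference of their azimuths. At the reference $\psi\in\pi\mathbb Z$, because the shapes of the triangles match. If $t$ contains the marked side, then $\psi\in\pi\mathbb Z$ *exactly*, by the definition of the frames.

For each double step let $y_k$ be the scalar product of the two normals of $t_k$ that meet at $b_k$. On a Regge geometry $\pm y_k$ is the cosine of a dihedral angle of $t_k$, which has nonzero derivative with respect to the opposite length. By (c), the Jacobian $\partial y/\partial\ell$ is triangular and invertible. So $y$ can replace $\ell$ as a coordinate.

**Proposition.** *Assume (A), and let $\gamma_0$ and $\delta$ be small enough. In each of the following cases $(g,\zeta)=(g^0,\zeta^0)+O(\delta)$, up to gauge.*

*(i) $0<\gamma\le\gamma_0$, $\rho\le\delta$, all $E_{vf}\le\gamma^2\delta^2$, and all $\mathcal C_t\le\delta^2$.*

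*(ii) $\gamma=\rho=0$, the configuration lies in a fixed small neighbourhood of the reference, $y=y^0$, and all $E_{vf},\mathcal C_t\le\delta^2$.*

Part (i) assumes no bound on the spinors or on the group variables. Its proof removes one simplex at a time, as in the canonical evolution of Regge calculus [16].

*Proof of (i).* Put $\eta=\gamma\delta$. On the boundary $\chi=O(\eta)$. Assume inductively that, after a partial gauge fixing, the following hold before step $k$.

- (H1) The boundary spinors, and all spinors and group variables of $v_1,\dots,v_{k-1}$, are within $O(\delta)$ of the reference.
- (H2) On every wedge of these simplices, $\chi_{t'f}-\chi_{tf}=O(\eta)$.

The sharper accuracy in (H2) prevents the loss of a factor $1/\gamma$ at each step.

*1. There are two branches.* Let $1,2$ be known tetrahedra of a simplex of $B_k$. By (a), all other wedges of their common triangle belong to earlier simplices. Summing (H2) along the face gives $\chi_{12}-\chi_{21}=O(\eta)$.

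Apply (17) with $t$ through the marked side. The left side is at most 1 in modulus, while $|\cosh\omega|\ge\sinh|s|$. So $|s|\le C$. The imaginary part of (17) is then
$$\sinh s\,\sin\big(\gamma(\Theta^0-s)+O(\eta)\big)=O(\gamma\delta).$$
For small $\gamma_0$ this gives $s(s-\Theta^0)=O(\delta)$. Therefore
$$s=\Theta^0+O(\delta)\qquad\text{or}\qquad s=O(\delta).\tag{18}$$
The second branch contains the degenerate geometries.

*2. The second branch does not occur for $v_k$.* Let $1,2,t$ be the tetrahedra of $v_k$ through $b_k$, with $1,2$ known. Consider the absolute deviation of $n_{t1}\cdot n_{t2}$ from its reference value. By (17) it is $O(\delta)$ on the first branch, and $\kappa(v_k,b_k)+O(\delta+\gamma)$ on the second.

If $t$ is known, the second value contradicts (H1). Otherwise the step is double, $t=t_k$, and the same two normals belong to $v_k'$. Applying (18) there shows that the deviation is $O(\delta)$ or $\kappa(v_k',b_k)+O(\delta+\gamma)$. By (A), neither equals $\kappa(v_k,b_k)+O(\delta+\gamma)$.

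*3. The group variables.* Fix the gauge $g_1=g_1^0$. Then (15) gives $g_2=g_2^0+O(\delta)$. For any other tetrahedron $t$ of $v_k$, it also shows that
$$g_t\big(n_{ti}+O(\eta)\big)=g_t^0n^0_{ti}+O(\delta),\qquad i=1,2.$$
So $n_{t1}\cdot n_{t2}$ is within $O(\delta)$ of its reference value. If $t$ is not known, we use its $SU(2)$ gauge freedom to make $n_{ti}=n^0_{ti}+O(\delta)$. A complex rotation is determined by its action on these two independent vectors and their cross product. Hence $g_t=\pm g_t^0+O(\delta)$.

*4. The spinors.* Multiply (15) by its adjoint and compare with the reference. On any wedge of $v_k$ for which (15) holds with error $\eta'$, this gives
$$\sinh s\;n_{tt'}=\sinh s^0\;n^0_{tt'}+O(\delta+\eta'),\qquad s^0=\pm\Theta^0_{vf}\neq0.\tag{19}$$
If the spinor at one end of the wedge is within $O(\delta)$ of the reference, then $s=s^0+O(\delta)$. Equation (15) then fixes the spinor at the other end to the same accuracy, up to the signs found in step 3.

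Apply this to the wedges between $1$ and $t$. For known $t$ it shows that the sign of $g_t$ is $+$. For the other $t$ we make it $+$ with the gauge element $-1\in SU(2)$. This determines the spinors on all triangles of $v_k$ that lie in one of its known tetrahedra.

There remain the triangles shared by two tetrahedra $t,t'$ that are not known. If $|\zeta_{tt'}|$ exceeds a large multiple of $\eta$, then (19) applies with $\eta'=\eta/|\zeta_{tt'}|$. Otherwise $X_{tt'}=O(\eta^2)$. In either case
$$X_{tt'}=\nu_{t'}\,n^0_{tt'}+O\big(\delta(1+|\nu_{t'}|)\big)$$
for some real $\nu_{t'}$. The tetrahedron $t$ has at most two such triangles, and their reference normals are independent. So $\mathcal C_t\le\delta^2$ implies
$$|\nu_{t'}-2a^0_{tt'}|\le C\delta\Big(1+\sum_{t''}|\nu_{t''}|\Big).$$
For small $\delta$ this first bounds the $\nu$, and then gives $\nu_{t'}=2a^0_{tt'}+O(\delta)$. By (b), the gauge phase of the face is still free. We use it to make $\zeta_{tt'}=\zeta^0_{tt'}+O(\delta)$, and (15) fixes the other end. This proves (H1) for $v_k$.

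*5. The phases.* On each wedge of $v_k$ we now have $\omega=\Theta^0+O(\delta)$ with $\Theta^0\ne0$. The imaginary part of (17), for the marked side, gives $\mathrm{Im}\,\omega=O(\eta)$. Since $\gamma(\Theta^0-s)=O(\eta)$, equation (16) gives (H2).

*Proof of (ii).* Run the same induction with $\eta=\delta$, omitting (H2) and step 5. Steps 1 and 2 are replaced as follows. For the tetrahedra through $b_k$, the product $n_{t1}\cdot n_{t2}$ is within $O(\delta)$ of its reference value, either because $t$ is known or because $y_k=y_k^0$. Also $\omega=s+O(\delta)$. So (17) gives $\cosh s=\cosh\Theta^0+O(\delta)$. As $s$ is close to $\Theta^0\ne0$, we get $s=\Theta^0+O(\delta)$. ∎

Let $\Omega_v(\delta)$ be the set of group variables whose five future unit normals are, after a common proper Lorentz transformation, at distance at most $\delta$ from the reference normals. For small $\delta$ its complement contains every degenerate configuration, the reversed orientation, and all large boosts.

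Split each vertex integral into $\Omega_v(\delta)$ and its complement. Apply part (i) of the Proposition, with a small multiple of $\delta$, and then the conclusion of Section II. Since $\gamma^2\lambda=\gamma/\hbar$, we obtain our first result.

**Theorem 1.** *Let $\Delta$ be peelable and assume (A). Let $0<\gamma\le\gamma_0$, let $\delta$ be small, and let $\rho\le c\delta$. Consider the part of (6) in which some simplex lies outside $\Omega_v(\delta)$, or $\zeta$ is farther than $\delta$ from the gauge orbit of $\zeta^0$. This part is bounded by*
$$C\Lambda^Ke^{-c\,\delta^2\gamma/\hbar}.\tag{20}$$

In particular the internal areas $|\zeta_{tf}|^2/2$ stay near their classical values. The main working hypothesis of [7] is thus a consequence of the dynamics.

## V. The classical $\hbar\to0$ limit

We need Laplace's method with an exponentially small remainder. Let $\Phi(x,z)$ and $b(x,z;\mu)=b_0(x,z)+O(1/\mu)$ be holomorphic near the origin, with $x\in\mathbb C^d$. Suppose that at the origin $\Phi=0$, $\partial_x\Phi=0$, and $\mathrm{Re}\,\partial_x^2\Phi$ is negative definite. Then for each small $r$, all sufficiently small $z$, and $\mu\ge1$,
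$$\int_{|x|<r}b\,e^{\mu\Phi}d^dx=\mu^{-d/2}\,\tilde b(z;\mu)\,e^{\mu\Phi(x(z),z)}+O(e^{-c\mu}).\tag{21}$$
Here $x(z)$ is the critical point given by the implicit function theorem. The function $\tilde b$ is holomorphic in $z$ and equals $b_0\det(-\partial_x^2\Phi/2\pi)^{-1/2}+O(1/\mu)$, evaluated at $x(z)$.

To see this, translate the real ball by $x(z)$. On the surface swept by its boundary, $\mathrm{Re}\,\Phi\le-cr^2$. On the translated ball the real part of $\Phi-\Phi(x(z),z)$ is at most $-c|x-x(z)|^2$, so the Gaussian expansion applies.

Formula (21) can be iterated. It also turns bounds on integrals into bounds on exponents. Suppose $b_0\ne0$, and that at some real $z$ the integral is $O(\mu^Ke^{-\mu\mathcal E_0})$, with $\mathcal E_0$ below the rate of the remainder. Letting $\mu\to\infty$ then gives $\mathrm{Re}\,\Phi(x(z),z)\le-\mathcal E_0$. We use this comparison, with $P=1$, to obtain the Hessian conditions. For the group and spinor integrals of one vertex, nondegeneracy was first proved in [17].

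**Real critical points.** Suppose that $|\zeta|=|\zeta'|$, that (15) holds with $U=U'=1$, and that $u\parallel\zeta'$. Then $\phi=0$ and $\partial_u\phi=0$. Under variations $\delta g_{vt}=g_{vt}M_t$, with $M_t$ traceless, direct differentiation gives
$$\begin{aligned}\delta\phi={}&i\,\mathrm{Im}\big(\langle\delta\zeta',\zeta'\rangle+\langle\zeta,\delta\zeta\rangle\big)+\tfrac i2|\zeta|^2s\,\delta\gamma\\&+i(\mathrm{Im}+\gamma\,\mathrm{Re})\big(\langle\zeta,M_t\zeta\rangle-\langle\zeta',M_{t'}\zeta'\rangle\big).\end{aligned}\tag{22}$$
The spinor terms cancel between consecutive wedges, and the group terms cancel by closure. So the total exponent $\sum\phi$ vanishes and is stationary in all integration variables in two cases:

- at the reference configuration, for $\rho=0$ and every $\gamma$;
- at $\gamma=0$, for every nearby Regge geometry $(\ell,L)$, with the spinors (14) built from it.

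We now integrate in three stages around the point $\gamma=\rho=0$. We take $\mu=\lambda$ and count $(L,\theta,\gamma)$ among the parameters $z$.

**The spinors $u$.** By (7), $\mathrm{Re}\,\phi\le-|\zeta'_\perp|^2/2$. So (21) applies near $u\parallel\zeta'$, and the rest of $\mathbb{CP}^1$ contributes $O(e^{-c\lambda})$.

**The group variables.** Put $\zeta=\zeta^0$. Argument (ii), for one simplex with five known tetrahedra, gives $\sum_fE_{vf}\ge c|g-g^0|^2$ near $g^0$ in the gauge $g_1=g_1^0$. By comparison with (8), the real Hessian is negative definite.

Moreover, $g^0$ is the only zero of $\sum_fE_{vf}$ in $\Omega_v(\delta)$ for small $\delta$. By compactness it suffices to check this for $\delta=0$, where $g_t=g_t^0h_t$ with $h_t\in SU(2)$. Multiplying the exact equation (15) by its adjoint shows that $h_t$ preserves the lines of the four normals of $t$. Hence $h_t=\pm1$, and (15) makes the five signs equal.

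Fix such a $\delta$. For $\zeta$ near $\zeta^0$, formula (21) now evaluates $A_v^\Omega$ up to $O(e^{-c\lambda})$.

**The spinors $\zeta$ at fixed $y$.** The compact group $SU(2)^{N_t}\times U(1)^{N_f}$ acts freely at $\zeta^0$. Indeed, follow the peeling order for an element of the stabilizer. Each new tetrahedron has a triangle whose phase is already trivial. Its $SU(2)$ element then fixes a nonzero spinor, so it is trivial, and so are the phases of its other triangles.

We can therefore pass to an analytic gauge slice, with a positive Jacobian and coordinates $(x,y)$. There are $13N_t-N_f-m$ coordinates $x$, and $x=0$ at the reference. Part (ii) of the Proposition gives $\mathcal E\ge c|x|^2$ at $y=y^0$. By comparison with (10), formula (21) applies to the $x$ integral.

Choose the radius of the $x$ ball first, then a smaller radius $r$ for $y$, and finally $\gamma,\rho\ll r$. Theorem 1 disposes of everything outside this region, and we obtain
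$$W[P]=e^{i\Gamma/\hbar}\lambda^{N+m/2}\int_{|y-y^0|<r}b(y;\lambda)\,e^{\lambda\Phi(y)}\,d^my+O(\Lambda^Ke^{-c\gamma/\hbar}).\tag{23}$$
The functions $\Phi$ and $b=b_0+O(1/\lambda)$ are holomorphic in $(y,L,\theta,\gamma)$. The leading term $b_0$ is a nonvanishing function times $P(w/2)$, with $w$ evaluated on the weighted wedges at the critical point.

The power of $\lambda$ has four sources: $N_f$ from the face weights, $-12N_v$ from the group integrals, $8N_t$ from the measure, and $-(13N_t-N_f-m)/2$ from $x$. Thus
$$N=\tfrac32(N_t+N_f)-12N_v.$$

One more comparison is needed. On the sphere $|y-y^0|=r$, part (i) of the Proposition gives $\mathcal E\ge c\gamma^2$ for every $x$. Hence
$$\mathrm{Re}\,\Phi\le-c\gamma^2\qquad\text{for real }y\text{ with }|y-y^0|=r.\tag{24}$$

## VI. The flipped $\gamma\to0$ limit

At $\gamma=0$, the critical point with given $y$ is the real Regge configuration with that value of $y$. So $\Phi$ vanishes identically at $\gamma=0$. We can write $\Phi=\gamma G$ with $G$ holomorphic, and then $\lambda\Phi=G/\hbar$.

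The value of $G$ at $\gamma=0$ follows from (22). Each wedge contributes $ia_f\Theta_{vf}$, and the phases of the boundary spinors contribute $-ia_f\theta_f$. Thus
$$G\big|_{\gamma=0}=i\big(S_R(\ell,L)-\Gamma\big).\tag{25}$$

By (B), we may choose the coordinates $y$, before fixing $r$, so that $y^0=0$ and
$$G=\tfrac i2\sum_k\varepsilon_ky_k^2+O(|y|^3),\qquad\varepsilon_k=\pm1,$$
at $\gamma=\rho=0$. Rotate the contour by $y_k\to e^{i\varepsilon_k\vartheta}y_k$, with $0\le\vartheta\le\pi/8$. Along the boundary sphere,
$$\partial_\vartheta\,\mathrm{Re}\,G=-r^2\cos2\vartheta+O\big(r^3+r\rho+r\gamma\big)<0.$$
By (24), the surface swept by the sphere therefore contributes $O(e^{-c\gamma/\hbar})$ to the integral.

On the rotated ball the real Hessian of $G$ is negative definite. So (21) applies with $\mu=1/\hbar$, uniformly in $\gamma$. Let $G_*$ be the critical value and put $\mathcal S=\Gamma-iG_*$. Let $a_f^*$ be the value of $w/2$ on the weighted wedge of $f$ at the critical point. (If $m=0$ there is no integral, and $G_*=G$.)

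At $\gamma=0$, equation (25) shows that the critical point is the Regge solution. There $\mathcal S=S_H(L)$ and $a_f^*=a_f(\ell_*(L),L)$.

At $\rho=0$, the critical point is the reference configuration for every $\gamma$, so $G_*=0$ and $a_f^*=a_f^0$. The first derivatives there follow from (22). We find $\partial G_*/\partial\theta_f=-ia_f^0$. The derivative $\partial(\gamma G_*)/\partial L$ does not depend on $\gamma$, because the phases in (14) cancel. It is therefore zero, its value at $\gamma=0$.

It follows that $\mathcal S-S_H$ vanishes at $\gamma=0$, and vanishes to second order at $\rho=0$. In particular
$$|e^{i\mathcal S/\hbar}|\ge e^{-C\gamma\rho^2/\hbar}.$$
This exceeds the error $e^{-c\gamma/\hbar}$ in (23) by an exponential factor once $\rho$ is below a constant. Both rates are proportional to $\gamma$, so that constant does not depend on $\gamma$. We have proved our main result.

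**Theorem 2.** *Let $\Delta$ be peelable and assume (A) and (B). There are $\gamma_0,\rho_0>0$ and functions $\mathcal S$, $a_f^*$ and $\mathcal A\neq0$, analytic in $(L,\theta,\gamma)$ for $\rho\le\rho_0$ and $|\gamma|\le\gamma_0$, with the following property. For all $\rho\le\rho_0$, $0<\gamma\le\gamma_0$, $0<\hbar\le1$ and $\Lambda\ge\lambda^2$,*
$$W[P]=\gamma^{-m/2}\lambda^N\,e^{i\mathcal S/\hbar}\Big(\mathcal A\,P(a^*)+O(\hbar)+O(\Lambda^Ke^{-c\gamma/\hbar})\Big).\tag{26}$$
*Moreover*
$$\mathcal S=S_H(L)+O(\gamma\rho^2),\qquad a_f^*=a_f(\ell_*(L),L)+O(\gamma\rho).\tag{27}$$

The leading term does not depend on the regulator, which can be as large as $e^{c'\gamma/\hbar}$ for a small constant $c'$.

The exponent $\mathcal S$ is in general complex. Its imaginary part is the damping of curved geometries associated with the flatness problem, and it cancels in normalized expectation values. If $\Lambda\ge\lambda^2$ is any fixed power of $\lambda$, then
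$$\lim_{\gamma\to0}\,\lim_{\hbar\to0}\frac{W[P]}{W[1]}=P\big(a_f(\ell_*(L),L)\big).\tag{28}$$
The same limit is reached along every path $\gamma,\hbar\to0$ with $\gamma/\hbar\gg\ln(1/\hbar)$. The internal areas thus solve the nonlinear Regge equations, at a curvature that stays fixed in the limit. If in addition $\gamma\rho^2\ll\hbar$, the correction to the exponent is negligible and (1) holds up to the prefactor.

## VII. Examples

Let $\Sigma$ be any triangulated 2-sphere with $n$ vertices $p_i$. Let $\Delta$ be its join with a segment $p_+p_-$, which is then the only internal side. For $n=4$ this is the four-simplex side of the 2–4 Pachner move. For $n=5$ it is the double-$\Delta_3$ complex of [10].

This triangulation is peelable. First remove the simplex over any triangle $p_1p_2p_3$, in a double step with $b_1=p_1p_2$. Then shell the remaining disc of $\Sigma$. Each later simplex has a side that lies in no other remaining simplex.

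To satisfy (A) and (B), realize $\Sigma$ as a convex polyhedron, by Steinitz's theorem, in a subspace $\mathbb R^{1,2}$ with a generic time direction. Choose a generic point $o$ of the triangle $p_1p_2p_3$. Put $p_\pm$ at distance $\frac12$ from $o$ along the fourth axis. Dilate the polyhedron about $o$, and then compress the time direction. This makes all tetrahedra spacelike and all $|p_i-o|>1$.

Now move $p_\pm$ by a small proper time $h$, orthogonally to the triangle and towards the interior of the polyhedron. This gives a reference geometry, in which only $v_1$ degenerates as $h\to0$. Hence $\kappa(v_1,b_1)\to0$, while $\kappa(v_1',b_1)$ has a positive limit. So (A) holds for small $h$.

For (B), flatness gives
$$\partial_\ell^2S_R=\sum_f\partial_\ell a_f\,\partial_\ell\Theta_f,$$
summed over the triangles $p_+p_-p_i$. Each $\partial_\ell a_f$ is positive, because the height of the isosceles triangle exceeds $\ell/2$.

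In $v_1$ the combination $\ell^2/4-h^2$ is constant when the other lengths are fixed, so $dh/d\ell=1/(4h)$ at $\ell=1$. The three wedges of $v_1$ at $p_+p_-$ are thick, with angles $-c_ih+O(h^3)$ and $c_i>0$. The other simplices give bounded derivatives. Thus $\partial_\ell^2S_R\to-\infty$ as $h\to0$, and (B) holds for small $h$.

These examples have curved solutions. There are $5n-6$ boundary lengths. A flat solution develops into Minkowski space, so it depends on only $4(n+2)-10=4n-2$ parameters. For $n\ge5$ the solution $\ell_*(L)$ is therefore curved for almost every $L$ near $L^0$.

To obtain any number of internal sides, chain such balls by repeated reflection in boundary tetrahedra that do not contain $b_1$. Peel the copies in turn, ending each with the simplex attached to the next. Condition (A) is unchanged, and the Regge Hessian is diagonal with nonzero entries.

## Conclusions and outlook

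For peelable triangulations we have derived Regge gravity from the Lorentzian EPRL amplitude without localizing the spins or the group variables by hand. The concentration of the internal areas, the absence of degenerate and reversed simplices, and the invertibility of the spinfoam Hessian are all proved. The spin sum is performed exactly. Formula (26) also shows that the complex critical point studied in [10,11] gives the asymptotics of the whole amplitude for these states.

The mechanism is that the boundary state fixes the twist of each face, which measures $\gamma$ times a boost. Any other geometry pays an exponent of order $\gamma/\hbar$, while a weakly curved solution pays only a small fraction of this. Selection of the orientation by a coherent state was known for one vertex, and an initial value formulation had been suggested as a way to remove unwanted critical points [18]. Theorem 1 carries this out in the presence of bulk dynamics.

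The result has four limits.

1. The argument of [7] is conditional but addresses all triangulations, whereas ours covers the peelable ones. These have no internal vertices.
2. The curvature must lie below a constant that depends on the reference geometry. We have not estimated this constant or its behaviour under refinement.
3. The regulator can be exponentially large, but we have not taken $\Lambda\to\infty$ at fixed $\hbar$.
4. The error bounds are useful when $\gamma^2j\gg\ln\Lambda$. For $\gamma^2j\lesssim1$ our states no longer resolve the extrinsic curvature, and a global result there would need different boundary states.
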